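# A short proof of Krushkal's formula for the Green function of Teichmüller space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the pluricomplex Green function of the Teichmüller space $\mathcal T_{g,m}$ is $\log\tanh d_T$. Completing a square in the classical length–area inequality gives an $L^2$ lower bound for the extremal dilatation. Weyl's lemma then shows that every holomorphic disc has local lifts on which the error in this bound is negligible. The proof uses no differentiability of $d_T$ and treats all quadratic differentials alike.

## 1. Introduction

Let $\mathcal T=\mathcal T_{g,m}$ be the Teichmüller space of Riemann surfaces of genus $g$ with $m$ punctures, where $2g-2+m>0$. Let $d_T=\frac12\log\inf K$ be the Teichmüller distance, where $K$ runs over the maximal dilatations of quasiconformal maps respecting the markings. We set aside $(g,m)=(0,3)$, for which $\mathcal T$ is a point.

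The *pluricomplex Green function* with pole $x\in\mathcal T$ is
$$G(x,y)=\sup_v v(y).$$
The supremum is over all plurisubharmonic $v\le 0$ on $\mathcal T$ such that $v(p)\le\log|p-x|+O(1)$ in a chart at $x$ (see [Kl], [De]). We call such functions *competitors*.

**Theorem.** *For every $x\in\mathcal T$, the function $\log\tanh d_T(x,\cdot)$ is plurisubharmonic on $\mathcal T$, and*
$$G(x,y)=\log\tanh d_T(x,y)\qquad\text{for all }y\in\mathcal T.$$

### Earlier proofs

I know of two earlier proofs for $\mathcal T_{g,m}$.

The theorem is due to Krushkal [K1], who states it for infinite-dimensional Teichmüller spaces as well. His note sketches a proof from three substantial results: Poletsky's formula for the Green function in terms of analytic discs, Słodkowski's extension theorem for holomorphic motions, and Royden's theorem [Ro] that $d_T$ is the Kobayashi distance. In [K2] he treats the universal Teichmüller space by means of Grunsky coefficients.

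Miyachi [M2, Theorem 1] gave a detailed proof of the theorem as stated above. He computes the Levi form at generic points from periods on branched double covers, and obtains its sign from the plurisubharmonicity of $d_T$ proved in [M1]. To cross the non-generic locus, he constructs a real-analytic stratification of $\mathcal T\setminus\{x\}$. He then applies Earle's theorem that $d_T$ is $C^1$ and the removable singularity theorems of Blanchet and Chirka. The last step uses Royden's theorem.

### What is new

The contribution of this paper is the proof. It uses none of the results just listed. From Teichmüller theory it needs only the three textbook facts in §2, to which it adds two elementary lemmas.

* Lemma 1 bounds the extremal dilatation of the class of any Beltrami coefficient $\mu$ from below by an $L^2$ norm of $\mu$. The error is *quadratic* in the distance from $\mu$ to a space $\overline H$ of antiholomorphic functions.
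* Lemma 2 says that, at a Teichmüller coefficient, every tangent vector to $\mathcal T$ has representatives arbitrarily close to $\overline H$.

Together they give the sub-mean value inequality directly at every point. Royden's theorem and the plurisubharmonicity of $d_T$, which were inputs to the earlier proofs, become corollaries. We do not reprove Miyachi's stratification or his formula for the Levi form, since the theorem does not need them.

Several ingredients are familiar. Our $L^2$ product is the product $\int\psi_1\overline{\psi_2}/|q|$ of Dumas [Du]. For generic $q$, Miyachi [M1, M2] uses it to represent tangent vectors in the form $\bar\psi/|q|$. The proof of Lemma 2 adapts the standard argument that $I-cS$ is invertible on $L^2$ when $S$ is the Beurling transform and $|c|<1$ (see [Ah]). The use of supporting functions in place of derivatives goes back to Ahlfors's version of the Schwarz lemma, and it also appears in [Ro].

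## 2. Three classical facts

Fix $x\in\mathcal T$ and a marked Riemann surface $X$ representing it. Let $Q$ be the space of integrable holomorphic quadratic differentials on $X$. Let $M$ be the open unit ball in the space $L^\infty$ of Beltrami differentials on $X$.

For $\mu\in M$, let $f^\mu\colon X\to X^\mu$ be a quasiconformal map with Beltrami coefficient $\mu$, and let $\Phi(\mu)\in\mathcal T$ be the resulting marked surface. Then $\Phi(0)=x$, and by the definition of $d_T$,
$$k(y):=\tanh d_T(x,y)=\inf\{\|\mu\|_\infty:\Phi(\mu)=y\}.$$

**(A) The complex structure** (Ahlfors, Bers; see [Na, Ch. 3]). The map $\Phi\colon M\to\mathcal T$ is holomorphic and onto, and its derivative is onto at every point.

**(B) Teichmüller's theorem** (see [Ga, Ch. 6]). For each $y\ne x$ there is $q\in Q$ with $\int_X|q|=1$ and $y=\Phi\big(k(y)\,\bar q/|q|\big)$.

**(C) The Reich–Strebel inequality** ([RS], [St]; see [Ga, Ch. 6] or [GL, Ch. 4]). If $\mu\in M$, $\kappa=k(\Phi(\mu))$ and $\varphi\in Q$, then
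$$\frac{1-\kappa}{1+\kappa}\int_X|\varphi|\;\le\;\int_X\frac{(1+|\mu|^2)|\varphi|-2\operatorname{Re}(\mu\varphi)}{1-|\mu|^2}.$$
The numerator on the right is usually written $\big|1-\mu\varphi/|\varphi|\big|^2\,|\varphi|$.

*Remark.* Fact (C) is the length–area estimate from the proof of Teichmüller's uniqueness theorem. To recall this, let $\int|\varphi|=1$ and use coordinates $\xi+i\eta$ in which $\varphi=(d\xi+i\,d\eta)^2$. Teichmüller's length lemma says that $\int|w_\eta|\,d\xi\,d\eta\ge1$ for every quasiconformal $w\colon X\to X$ homotopic to the identity. Take $w=f_0^{-1}\circ f^\mu$, where $f_0$ is the extremal map homotopic to $f^\mu$. The chain rule gives
$$|w_\eta|^2\le\frac{1+\kappa}{1-\kappa}\cdot\frac{|1-\mu|^2}{1-|\mu|^2}\,J_w .$$
The Jacobian $J_w$ has integral $1$, so the Cauchy–Schwarz inequality gives (C).

## 3. Two lemmas

Fix any $q\in Q$ with $\int_X|q|=1$, and let $X^*$ be $X$ with the zeros of $q$ removed. On $X^*$ we use only the *natural coordinates* $z$, those in which $q=dz^2$.

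The transition maps are $z\mapsto\pm z+\text{const}$. Hence the coefficient of a Beltrami differential, or of a quadratic differential, is a well-defined function on $X^*$. We identify each differential with this function. In particular, $c\,\bar q/|q|$ is the constant function $c$.

The Euclidean area $dA=|q|$ is a probability measure. Write $L^2=L^2(X^*,dA)$, so that $L^\infty\subset L^2$, and put
$$H=\{\varphi\in L^2:\varphi\text{ is holomorphic on }X^*\},\qquad \overline H=\{\bar\varphi:\varphi\in H\}.$$

The space $H$ contains the constants. Moreover, **$\varphi q\in Q$ for every $\varphi\in H$.** Indeed, $\int|\varphi q|\le\|\varphi\|_2<\infty$. In a holomorphic coordinate $\zeta$ centred at a zero of $q$, the coefficient $q(\zeta)$ is bounded and $|\varphi|^2|q(\zeta)|$ is integrable. So $\varphi\,q(\zeta)$ is square integrable, and its singularity at $\zeta=0$ is removable.

**Lemma 1.** *For all $\mu\in M$ and $\varphi\in H$,*
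$$k(\Phi(\mu))^2\;\ge\;\|\mu\|_2^2-\frac{1+\|\mu\|_\infty}{1-\|\mu\|_\infty}\,\|\mu-\bar\varphi\|_2^2 .$$

*Proof.* Put $\kappa=k(\Phi(\mu))$, $a=1/(1+\kappa)$ and $D=1-|\mu|^2$. Apply (C) to $\varphi q$ and add $\int|\varphi|\,dA$ to both sides. This gives
$$2a\int|\varphi|\,dA\le\int\frac{2|\varphi|-2\operatorname{Re}(\mu\varphi)}{D}\,dA. \tag{1}$$
Pointwise we have
$$
\begin{aligned}
\frac{2|\varphi|-2\operatorname{Re}(\mu\varphi)}{D}
&=\frac{|\mu-\bar\varphi|^2}{D}+1-\frac{(1-|\varphi|)^2}{D}\\
&\le\frac{|\mu-\bar\varphi|^2}{D}+1-2a(1-|\varphi|)+a^2D,
\end{aligned}
$$
where the inequality is $(1-|\varphi|-aD)^2\ge0$. Insert this in (1). The terms $2a\int|\varphi|\,dA$ cancel, and since $\int dA=1$ we are left with
$$0\le\int\frac{|\mu-\bar\varphi|^2}{D}\,dA+(1-a)^2-a^2\|\mu\|_2^2 .$$
Dividing by $a^2$ gives
$$\|\mu\|_2^2\le\kappa^2+(1+\kappa)^2\int\frac{|\mu-\bar\varphi|^2}{D}\,dA .$$
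The lemma follows because $\kappa\le\|\mu\|_\infty$ and $D\ge1-\|\mu\|_\infty^2$. ∎

**Lemma 2.** *Let $0\le c<1$, and let $N\subset L^\infty$ be the kernel of the derivative $d\Phi_c$ of $\Phi$ at the constant $c\in M$. Then $N+\overline H$ is dense in $L^2$.*

*Proof.* Let $V(z)\,\partial/\partial z$ be a smooth vector field with compact support in $X^*$. Under $z\mapsto\pm z+\text{const}$, the coefficient $V$ changes by the same sign. So the functions $V_z$, $V_{\bar z}$ and the form $V\,d\overline V$ are globally defined. Stokes' theorem gives $\int dV\wedge d\overline V=0$, that is,
$$\|V_z\|_2=\|V_{\bar z}\|_2. \tag{2}$$

We claim that
$$V_{\bar z}-cV_z\in N. \tag{3}$$
Let $\sigma_t$, $t\in\mathbb R$, be the flow on $X$ of the compactly supported vector field $W=(V-c\overline V)/(1-c^2)$. Note that $W+c\overline W=V$. In suitable holomorphic coordinates on $X^c$ we have $f^c(z)=z+c\bar z$. Hence
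$$f^c\circ\sigma_t(z)=z+c\bar z+tV(z)+O(t^2),$$
with the error measured in $C^1$. The Beltrami coefficient of this map is $c+t(V_{\bar z}-cV_z)+O(t^2)$ in $L^\infty$. Its image under $\Phi$ does not depend on $t$, because $\sigma_t$ is isotopic to the identity. Differentiating at $t=0$ proves (3).

Now let $b\in L^2$ be orthogonal to $N+\overline H$. By Weyl's lemma, any $L^2$ function orthogonal to all the $V_{\bar z}$ lies in $\overline H$. Since $b\perp\overline H$, it follows that $b=\lim_j V^j_{\bar z}$ in $L^2$ for some vector fields $V^j$ as above. By (3) and (2),
$$|\langle V^j_{\bar z},b\rangle|=c\,|\langle V^j_z,b\rangle|\le c\,\|V^j_{\bar z}\|_2\,\|b\|_2 .$$
In the limit, $\|b\|_2^2\le c\,\|b\|_2^2$. Hence $b=0$. ∎

## 4. Proof of the theorem

We count the constant $-\infty$ as a subharmonic function.

### Step 1: a supporting function

Let $F$ be a holomorphic map from a neighbourhood of $0\in\mathbb C$ to $\mathcal T$ with $F(0)\ne x$, and let $\delta>0$. We construct a holomorphic function $h$ near $0$ such that
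$$h(0)=k(F(0))>0,\qquad \log k(F(\lambda))\ge\log|h(\lambda)|-\delta|\lambda|^2\quad\text{for small }\lambda. \tag{4}$$

Put $c=k(F(0))\in(0,1)$. Let $q$ be given by (B) for $y=F(0)$, and use the notation of §3 for this $q$. Then $F(0)=\Phi(c)$.

Let $\varepsilon>0$. By (A), there is $\nu\in L^\infty$ with $d\Phi_c(\nu)=F'(0)$. By Lemma 2, after subtracting an element of $N$ from $\nu$, we may assume that
$$\|\nu-\bar\psi\|_2<\varepsilon\quad\text{for some }\psi\in H .$$

Choose a finite-dimensional subspace $E\subset L^\infty$ that $d\Phi_c$ maps isomorphically onto the tangent space of $\mathcal T$ at $F(0)$. By the implicit function theorem, the equation $\Phi(c+\lambda\nu+e)=F(\lambda)$ has a holomorphic solution $e(\lambda)\in E$ with $e(0)=0$. Differentiating the equation gives $e'(0)=0$. We thus have a holomorphic family in $M$ with
$$\mu_\lambda=c+\lambda\nu+O(\lambda^2),\qquad\Phi(\mu_\lambda)=F(\lambda).$$

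Define
$$h(\lambda)=\int\mu_\lambda\,dA,\qquad\varphi_\lambda=c+\bar\lambda\psi\in H .$$
Then $h$ is holomorphic, $h(0)=c$ and $|h(\lambda)|\le\|\mu_\lambda\|_2$. Put $C=2(1+c)/(1-c)$. For small $\lambda$ we have
$$\|\mu_\lambda-\overline{\varphi_\lambda}\|_2\le\varepsilon|\lambda|,\qquad \frac{1+\|\mu_\lambda\|_\infty}{1-\|\mu_\lambda\|_\infty}\le C,\qquad |h(\lambda)|^2\ge \frac{c^2}{2}.$$
Lemma 1 therefore gives
$$k(F(\lambda))^2\ge|h(\lambda)|^2-C\varepsilon^2|\lambda|^2\ge|h(\lambda)|^2\Big(1-\frac{2C\varepsilon^2}{c^2}|\lambda|^2\Big).$$
Since $c$ and $C$ do not depend on $\varepsilon$, we may choose $\varepsilon$ so that $2C\varepsilon^2/c^2=\delta$. Taking logarithms and using $\frac12\log(1-t)\ge-t$ for $0\le t\le\frac12$ gives (4).

### Step 2: $\log k$ is plurisubharmonic

By (A), the map $\Phi$ is open. So the sets $\{k<r\}=\Phi(\{\mu\in M:\|\mu\|_\infty<r\})$ are open, and $\log k$ is upper semicontinuous.

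Let $F\colon\mathbb D\to\mathcal T$ be holomorphic, put $u=\log k\circ F$, and fix $\delta>0$. We claim that for each $\lambda_0\in\mathbb D$ and all sufficiently small $r$,
$$\frac1{2\pi}\int_0^{2\pi}u(\lambda_0+re^{i\theta})\,d\theta\ge u(\lambda_0)-\delta r^2 .$$
If $F(\lambda_0)=x$, the right side is $-\infty$. Otherwise apply (4) to $F(\lambda_0+\cdot)$ and average over the circle, using that $\log|h|$ is harmonic near $0$.

The mean of $|\lambda|^2$ over the same circle is $|\lambda_0|^2+r^2$. Hence $u+\delta|\lambda|^2$ satisfies the local sub-mean value inequality at every point, and so it is subharmonic. As $\delta\downarrow0$ these functions decrease to $u$, so $u$ is subharmonic. Thus $\log k$ is plurisubharmonic.

### Step 3: $\log k$ is the Green function

This step is standard (compare [Kl]). By (A), $\Phi$ has a holomorphic local section $s$ with $s(x)=0$. Hence $k(p)\le\|s(p)\|_\infty=O(|p-x|)$ near $x$. With Step 2, this shows that $\log k$ is a competitor, so $G(x,\cdot)\ge\log k$.

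Conversely, let $v$ be a competitor, and let $F\colon\mathbb D\to\mathcal T$ be holomorphic with $F(0)=x$. The function $v(F(\lambda))-\log|\lambda|$ is subharmonic on $\mathbb D\setminus\{0\}$ and bounded above near $0$, so it extends subharmonically to $\mathbb D$. Its upper limit at $\partial\mathbb D$ is at most $0$. By the maximum principle,
$$v(F(\lambda))\le\log|\lambda|. \tag{5}$$
Given $y\ne x$ and any $\mu$ with $\Phi(\mu)=y$, apply (5) to
$$F(\lambda)=\Phi\big(\lambda\mu/\|\mu\|_\infty\big) \tag{6}$$
at $\lambda=\|\mu\|_\infty$. We get $v(y)\le\log\|\mu\|_\infty$. Taking the infimum over $\mu$ and the supremum over $v$ gives $G(x,y)\le\log k(y)$. At $y=x$ both sides are $-\infty$. The theorem is proved. ∎

## 5. Two known results as corollaries

**Corollary 1** ([K1], [M1]). *The function $d_T(x,\cdot)$ is plurisubharmonic.*

*Proof.* It is the composition of $\log k$ with the convex increasing function $t\mapsto\tanh^{-1}(e^t)=\sum_{n\ge0}e^{(2n+1)t}/(2n+1)$, $t<0$. ∎

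**Corollary 2** (Royden [Ro]). *The distance $d_T$ is the Kobayashi distance of $\mathcal T$, where the Poincaré distance is normalized by $d_{\mathbb D}(0,r)=\tanh^{-1}r$.*

*Proof.* Let $F\colon\mathbb D\to\mathcal T$ be holomorphic. Take $x=F(0)$ and $v=\log k$ in (5). This gives $d_T(F(0),F(\lambda))\le d_{\mathbb D}(0,\lambda)$. Precomposing with automorphisms of $\mathbb D$, we see that holomorphic discs do not increase distances. So $d_T$ is at most the Kobayashi distance. The discs (6) give the reverse inequality. ∎

## References

[Ah] L. V. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., Amer. Math. Soc., 2006.

[De] J.-P. Demailly, Mesures de Monge–Ampère et mesures pluriharmoniques, *Math. Z.* 194 (1987), 519–564.

[Du] D. Dumas, Skinning maps are finite-to-one, *Acta Math.* 215 (2015), 55–126.

[Ga] F. P. Gardiner, *Teichmüller Theory and Quadratic Differentials*, Wiley, 1987.

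[GL] F. P. Gardiner and N. Lakic, *Quasiconformal Teichmüller Theory*, Amer. Math. Soc., 2000.

[Kl] M. Klimek, Extremal plurisubharmonic functions and invariant pseudodistances, *Bull. Soc. Math. France* 113 (1985), 231–240.

[K1] S. L. Krushkal, The Green function of Teichmüller spaces with applications, *Bull. Amer. Math. Soc.* 27 (1992), 143–147; arXiv:math/9207216.

[K2] S. L. Krushkal, Plurisubharmonic features of the Teichmüller metric, *Publ. Inst. Math. (Beograd) (N.S.)* 75(89) (2004), 119–138.

[M1] H. Miyachi, Extremal length functions are log-plurisubharmonic, in *In the Tradition of Ahlfors–Bers, VII*, Contemp. Math. 696, Amer. Math. Soc., 2017; arXiv:1505.06785.

[M2] H. Miyachi, Pluripotential theory on Teichmüller space I: Pluricomplex Green function, *Conform. Geom. Dyn.* 23 (2019), 221–250; arXiv:1810.04339.

[Na] S. Nag, *The Complex Analytic Theory of Teichmüller Spaces*, Wiley, 1988.

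[RS] E. Reich and K. Strebel, Extremal quasiconformal mappings with given boundary values, in *Contributions to Analysis*, Academic Press, 1974, 375–391.

[Ro] H. L. Royden, Automorphisms and isometries of Teichmüller space, in *Advances in the Theory of Riemann Surfaces*, Ann. of Math. Studies 66, Princeton Univ. Press, 1971, 369–383.

[St] K. Strebel, On quasiconformal mappings of open Riemann surfaces, *Comment. Math. Helv.* 53 (1978), 301–321.
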